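\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{{\bf R}}
\newcommand{\bc}{{\bf c}}
\newcommand{\br}{{\bf r}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{Multicast Capacity Regions Beyond Three Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a broadcast channel with $L$ receivers, an independent message may be sent to each nonempty subset of the receivers. If one rate vector $\bR^*$ is achievable then so is a whole region of others, whatever the channel. Grokop and Tse showed that for $L=3$ this region is a polytope generated by 16 universal encoding/decoding operations. We determine all $L$ for which a finite description of this kind exists. For $L=4$ there are exactly 88 distinct operations, which we list, and all are binary and linear. For every $L\ge5$ no finite list is complete, and linear codes do not suffice. When $L$ is part of the input, membership in the region is undecidable.
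\end{abstract}

\section{Introduction}

\noindent A code for an $L$-receiver broadcast channel can carry $2^L-1$ messages, one for each nonempty set of receivers. Once such a code is in place, each message acts as a noiseless link to its set of receivers, and the links can be put to other uses. A bit intended for receivers 1 and 2 can be given over to receiver 1 alone. A private bit for each of them can carry one common bit. With three receivers, the three pairwise links can carry $w$, $w'$ and $w\oplus w'$, which delivers two bits to everyone. None of these operations depends on the channel.

Grokop and Tse \cite{GT} asked for all rate vectors whose achievability follows from that of a given vector $\bR^*$. They called this set the $\bR^*$-multicast region, and proved that for $L=3$ it is generated by 16 operations of the kinds just described.

Later work treats more receivers under additional restrictions. Tian \cite{Tian}, who calls the set the latent capacity region, found it when each rate depends only on the number of intended receivers. The set is also the capacity region of the combination network with link capacities $\bR^*$. In that setting Salimi, Liu and Cui \cite{SLC} gave generalized cut-set bounds, Saeedi Bidokhti, Prabhakaran and Diggavi \cite{BPD} studied two nested messages, and Romero and Varanasi \cite{RV} gave general inner bounds. Salman and Varanasi \cite{SV} solved a case with four messages, and record that the region for four receivers and all messages is unknown. Chan and Grant \cite{CG1,CG2} showed that single-source networks can have non-polyhedral capacity regions.

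A fourth receiver brings new operations. Put $w$ on the link to receivers $\{1,2\}$, put $w'$ on the link to $\{3,4\}$, and put $w\oplus w'$ on the link to $\{2,3\}$. Then $w$ reaches $\{1,2,3\}$ and $w'$ reaches $\{2,3,4\}$. This is the butterfly code of \cite{ACLY}. How many operations are there, and is the number always finite?

We show that there are 88 for $L=4$, and that no finite number suffices for any $L\ge5$. The first result comes from a connection with cost sharing. A weighted sum-rate cannot be increased by any four-receiver operation exactly when the weights are nondecreasing and admit a population monotonic allocation scheme in the sense of Sprumont \cite{Spr}. The second result adapts Mat\'u\v{s}'s proof \cite{Mat} that there are infinitely many information inequalities. The work there lies in enforcing all the required entropy constraints with only five receivers. We do not describe the region for any fixed $L\ge5$, but we show that no algorithm describes it for all $L$. The multiple access channel, which is also studied in \cite{GT}, is not considered here.

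Sections 2 and 3 fix the notation and the problem. Section 4 states the results and Sections 5 to 8 prove them. Two auxiliary lemmas are proved in the appendix. No step relies on a computer.

\section{Preliminary Notation}

Let $N=\{1,\dots,L\}$ and let $\cP$ be the family of nonempty subsets of $N$. We write $134$ for $\{1,3,4\}$ and $K-i$ for $K\setminus\{i\}$. When $L=4$, the letters $i,j,k,l$ appearing in one formula denote distinct receivers. Bold letters are vectors in ${\mathbb R}^{\cP}$, and $[I]$ is the unit vector of the coordinate $I$. For $F\subseteq\cP$ put $\bR(F)=\sum_{I\in F}R_I$. Functions of $F$ of this form, with coefficients of either sign, are called additive.

A family $F\subseteq\cP$ is an {\it up-set} if it contains all supersets of its members. An example is $\up i=\{I:i\in I\}$. A function $f$ is submodular if $f(F)+f(F')\ge f(F\cup F')+f(F\cap F')$. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, coordinatewise for vectors. Logarithms are to base 2.

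\section{Problem Setup}

Consider a discrete memoryless broadcast channel with receivers $N$. The messages $W_I$, $I\in\cP$, are independent and uniform, and receiver $i$ must decode every $W_I$ with $i\in I$. The capacity region is the closure of the set of rate vectors achievable with vanishing average error probability.

\begin{definition}[\cite{GT}]
For $\bR^*\in{\mathbb R}_+^{\cP}$, the $\bR^*$-multicast region $\cM(\bR^*)$ is the intersection of all broadcast channel capacity regions that contain $\bR^*$.
\end{definition}

\begin{definition}
A universal operation consists of finite message sets ${\cal W}_I$, finite link alphabets ${\cal X}_J$, and a map from message tuples $(W_I)_{I\in\cP}$ to link tuples $(X_J)_{J\in\cP}$, such that $(X_J)_{J\ni i}$ determines $(W_I)_{I\ni i}$ for every $i$. Its size is the pair $(\bc,\br)$, where $c_J=\log|{\cal X}_J|$ and $r_I=\log|{\cal W}_I|$. It is linear if the map is linear over some finite field.
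\end{definition}

\begin{definition}
We write $\bR^*\Rightarrow\bR$ if $(\bR^*,\bR)$ lies in the closed convex cone generated by the sizes of universal operations. The multicast cone is
\[
\cD_L=\{\bR-\bR^*:\ \bR^*\Rightarrow\bR\}.
\]
\end{definition}

\noindent Sizes add when operations are run in parallel. Hence $\bR^*\Rightarrow\bR$ if and only if there is a sequence of operations of size $n(\bR^*,\bR)+o(n)$. Following \cite{GT}, we count one {\it distinct} operation for each extremal ray of $\cD_L$.

\begin{definition}
A sharing scheme for $\alpha:\cP\to{\mathbb R}$ is a family of numbers $\beta_i(I)$, $i\in I\in\cP$, such that
\[
\sum_{i\in I}\beta_i(I)=\alpha(I),\qquad \beta_i(J)\le\beta_i(I)\quad\text{whenever } i\in I\subseteq J.
\]
\end{definition}

\noindent In words, the price of each link is divided among its receivers, and no share rises when more receivers join. This is the cost version of the schemes of \cite{Spr}.

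\section{Results}

The first theorem reduces the problem to a single cone for each $L$.

\begin{theorem}\label{thm:cone}
For every $L$ the set $\cD_L$ is a closed convex cone containing no line, and
\[
\cM(\bR^*)=(\bR^*+\cD_L)\cap{\mathbb R}_+^{\cP}.
\]
For $L'<L$, the cone $\cD_{L'}$ consists of the vectors of $\cD_L$ supported on subsets of $\{1,\dots,L'\}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|r|l|l|r|}
\hline
row & links $\bc$ & messages $\br$ & number\\
\hline\hline
1 & $[12]$ & $[1]$ & 12\\
2 & $[123]$ & $[12]$ & 12\\
3 & $[1234]$ & $[123]$ & 4\\
\hline
4 & $[1]+[2]$ & $[12]$ & 6\\
5 & $[1]+[23]$ & $[123]$ & 12\\
6 & $[1]+[234]$ & $[1234]$ & 4\\
7 & $[12]+[13]+[23]$ & $2[123]$ & 4\\
8 & $[12]+[23]+[34]$ & $[123]+[234]$ & 12\\
9 & $[12]+[23]+[134]$ & $[123]+[1234]$ & 12\\
10 & $[12]+[134]+[234]$ & $2[1234]$ & 6\\
\hline
11 & $[12]+[34]$ & $[1234]$ & 3\\
12 & $[123]+[124]+[134]+[234]$ & $3[1234]$ & 1\\
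\hline
\end{tabular}
\caption{The operations for $L=4$. The last column counts the different vectors $\br-\bc$ obtained by permuting the receivers.}\label{tab}
\end{table}

\begin{theorem}\label{thm:four}
The cone $\cD_4$ has exactly 88 extremal rays, spanned by the vectors $\br-\bc$ of Table \ref{tab}. Each is realized by a binary linear operation. Moreover $\alpha^T\bd\le0$ for all $\bd\in\cD_4$ if and only if $\alpha$ is nondecreasing under inclusion and has a sharing scheme.
\end{theorem}

\noindent Thus, if ${\bf H}$ is the $15\times88$ matrix with these columns, $\cM(\bR^*)$ is the set of nonnegative vectors $\bR^*+{\bf H}\Delta$ with $\Delta\in{\mathbb R}_+^{88}$. The columns that do not involve receiver 4 are the 16 operations of \cite{GT}.

\begin{theorem}\label{thm:five}
For $L\ge5$ the cone $\cD_L$ has infinitely many extremal rays. There are also pairs $\bR^*\Rightarrow\bR$ for which no sequence of linear operations has size $n(\bR^*,\bR)+o(n)$.
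\end{theorem}

\noindent If every entry of $\bR^*$ is positive then $\cM(\bR^*)-\bR^*$ generates the cone $\cD_L$. The three theorems therefore give the following.

\begin{corollary}
Let every entry of $\bR^*$ be positive. Then the $\bR^*$-multicast region is a polytope if and only if $L\le4$.
\end{corollary}

\begin{theorem}\label{thm:undec}
No algorithm decides, given $L$ and nonnegative integer vectors $\bR^*$ and $\bR$, whether $\bR\in\cM(\bR^*)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:cone}}

We begin with two observations. First, for every $S\subseteq N$ the links meeting $S$ determine the messages meeting $S$. This gives the cut-set bounds
\begin{equation}\label{cut}
\sum_{I:\,I\cap S\ne\emptyset}d_I\le0\qquad(\bd\in\cD_L).
\end{equation}
Second, suppose that $\bR^*\Rightarrow\bR$ and both vectors vanish on all sets meeting $S$. Then the receivers in $S$ can be deleted. Fix the messages that meet $S$, and merge each link $J$ into the link $J\setminus S$, discarding it if that set is empty. The sizes change by $o(n)$.

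The next lemma is a form of the known fact that errors do not help when there is a single source node (see \cite{CG2}).

\begin{lemma}\label{lem:err}
Suppose there are codes of size $n(\bR^*,\bR)+o(n)$, defined like universal operations except that decoding may fail with probability up to $1/2$. Then $\bR^*\Rightarrow\bR$.
\end{lemma}

\begin{proof}
Regard the set $G$ of message tuples as a product of cyclic groups. At least half of its elements are decoded correctly by all receivers. By the union bound, $\lfloor\log|G|\rfloor+1$ random translates of this good set cover $G$ with positive probability. Fix such a cover. The encoder shifts the message tuple into the good set and sends the index of the shift on link $N$, using $O(\log n)$ extra bits. Each receiver undoes the shift on its own messages.
\end{proof}

\begin{lemma}\label{lem:equiv}
$\bR\in\cM(\bR^*)$ if and only if $\bR^*\Rightarrow\bR$.
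\end{lemma}

\begin{proof}
Suppose $\bR^*\Rightarrow\bR$, and take a channel whose capacity region contains $\bR^*$. If a receiver has zero capacity then $\bR^*$ vanishes on the sets containing it, and so does $\bR$ by (\ref{cut}). Delete all such receivers. By time sharing, the capacity region now contains a strictly positive vector. By convexity, for each $\epsilon\in(0,1)$ some achievable vector exceeds $(1-\epsilon)\bR^*$ in every coordinate.

For large $n$, the link symbols of an operation of size $n(1-\epsilon)(\bR^*,\bR)+o(n)$ can therefore be sent as the messages of a channel code of length $n$. Add independent uniform shifts to them, so that the error probability is at most the average error of that code, and then fix the best shifts. This shows that $(1-\epsilon)\bR$, and hence $\bR$, is in the capacity region.

For the other direction take an integer $b>\max_JR^*_J$. Consider the channel whose input has $b$ bits for each $J\in\cP$. Component $J$ is erased with probability $1-R_J^*/b$, and the result is shown to the receivers in $J$. The capacity region contains $\bR^*$. If $\bR$ is achievable, then for large $n$ some erasure pattern leaves $nR_J^*+o(n)$ bits in each component $J$ and has conditional error probability at most $1/2$. Lemma \ref{lem:err} gives $\bR^*\Rightarrow\bR$, and this relation is preserved under limits.
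\end{proof}

By Lemma \ref{lem:equiv} and the definition of $\cM$, the relation $\Rightarrow$ is reflexive and transitive. It also allows cancellation, by the usual argument of reusing a catalyst (see \cite{Fritz}). Indeed, if $\bR^*+\bz\Rightarrow\bR+\bz$ with all three vectors nonnegative, then
\[
m\bR^*+\bz\ \Rightarrow\ (m-1)\bR^*+\bR+\bz\ \Rightarrow\ \cdots\ \Rightarrow\ m\bR+\bz .
\]
Dividing by $m$ and letting $m\to\infty$ gives $\bR^*\Rightarrow\bR$.

Consequently, with $\bd=\bR-\bR^*$, we have $\bR^*\Rightarrow\bR$ if and only if $\bd^-\Rightarrow\bd^+$. This proves the formula for $\cM(\bR^*)$ and shows that the convex cone $\cD_L$ is closed. Together with the deletion of receivers it proves the statement about $\cD_{L'}$. Finally, if $\pm\bd\in\cD_L$ then all the sums in (\ref{cut}) vanish, and $\bd=0$ by inclusion-exclusion.

\section{Proof of Theorem \ref{thm:four}}

The direct part shows that the 88 vectors lie in $\cD_4$. The converse part shows that a nondecreasing $\alpha$ with a sharing scheme is nonpositive on $\cD_4$. Any $\alpha$ that is nonpositive on the 88 vectors is nondecreasing by rows 1--3, and has a sharing scheme by rows 4--12 and Lemma \ref{lem:NR} in the appendix. These three facts give the last statement of the theorem, and by Farkas' lemma they show that the 88 vectors generate $\cD_4$. We finish by checking that none is redundant.

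\subsection{Direct Part}

In rows 1--3 one receiver ignores a bit. Row 11 repeats a bit, and row 12 sends three bits and their parity. After cancelling common terms, rows 4--10 are exactly the instances of
\begin{equation}\label{xor}
[ij]+[K-i]+[K'-j]\ \Rightarrow\ [K]+[K'],\qquad K,K'\supseteq\{i,j\}.
\end{equation}
To realize (\ref{xor}), send $w$ to $K-i$, send $w'$ to $K'-j$, and send $w\oplus w'$ to $ij$. Receiver $i$ knows $w'$ and recovers $w$. Receiver $j$ knows $w$ and recovers $w'$.

\subsection{Converse Part}

Let $\alpha$ be nondecreasing and have a sharing scheme. We must show that $\alpha^T\br\le\alpha^T\bc$ for every operation of size $(\bc,\br)$. We choose a suitable scheme, reduce the claim to an inequality about the six pairs of receivers, and prove that inequality.

\paragraph{Choice of the scheme.}
All shares are nonnegative, because $\beta_i(I)\ge\beta_i(N)\ge\alpha(N)-\alpha(N-i)\ge0$. The schemes therefore form a compact set. Write
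\[
x_{ij}=\beta_i(ij),\qquad m_i=\max_jx_{ij},
\]
and choose a scheme that minimizes $\sum_im_i$.

View the pairs as the edges of the complete graph on $N$, and let $S_i$ be the set of three edges at $i$. Order them by increasing $x_{ij}$, breaking ties arbitrarily. Let $e_i$ be the first edge, $P_i$ the set of the first two, and $\{i,h(i)\}$ the last. Write the three values as $m_i-u_i-v_i$, $m_i-u_i$ and $m_i$, where $u_i,v_i\ge0$. Then
\begin{equation}\label{mutual}
u_i>0\text{ and }j=h(i)\quad\text{imply}\quad x_{ji}=m_j .
\end{equation}
Otherwise move a small amount from $x_{ij}$ to $x_{ji}$. The result is still a scheme, since $\beta_i(K)\le m_i-u_i$ for $K\supsetneq ij$ and $m_j\le\beta_j(j)$. This lowers $m_i$ and leaves the other maxima unchanged, a contradiction.

Define
\[
\delta_{ij}=(m_i-x_{ij})+(m_j-x_{ji})\ge0,\qquad U_l=\sum_{i:\,h(i)=l}u_i .
\]
We claim that
\begin{equation}\label{key}
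\delta_{ki}+\delta_{kj}\le m_k+U_l .
\end{equation}
Indeed,
\[
x_{ij}+x_{ji}=\alpha(ij)\le\alpha(ijk)\le\min(x_{ij},x_{ik})+\min(x_{ji},x_{jk})+\min(x_{ki},x_{kj}).
\]
Write each minimum as the sum of its two arguments minus their maximum. The three maxima add up to $m_i+m_j+m_k-U_l$. Hence $m_i+m_j+m_k-U_l\le x_{ik}+x_{ki}+x_{jk}+x_{kj}$, which is (\ref{key}).

\paragraph{Reduction to the edges.}
Run the operation on independent uniform messages. Put $Z_J=(X_J,W_J)$ and $Z_F=(Z_J)_{J\in F}$. For an up-set $F$ let $f(F)=H(Z_F)$. Independence of the messages and decodability give
\[
\br(F)\le f(F),\qquad\text{and}\qquad f(\up i)-f(F)\le\bc(\up i\setminus F)\quad\text{if }F\subseteq\up i .
\]
The families $F(t)=\{I:\alpha(I)>t\}$ and $F_i(t)=\{J\ni i:\beta_i(J)\le t\}$ are up-sets. Integrating over $t$ gives $\alpha^T(\bc-\br)\ge\Psi(f)$, where
\[
\Psi(f)=\sum_i\int_0^\infty\big[f(\up i)-f(F_i(t))\big]\,dt-\int_0^\infty f(F(t))\,dt .
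\]
The functional $\Psi$ is linear on functions that vanish at $\emptyset$, and it is zero on additive functions. Say that $f$ {\it reduces to} $f'$ if $f\le f'+g$ for some additive $g$, with equality at each $\up i$. In that case $\Psi(f)\ge\Psi(f')$.

Fix $k$ and let $Q=\{N-k,N\}$. Any submodular $f$ with $f(\emptyset)=0$ reduces to the submodular function $f'(F)=f(F\cup Q)-f(Q)$. To see this, let $g$ give weight $\theta=f(\up k)-f'(\up k)$ to $N$ and weight $f(Q)-\theta$ to $N-k$. Then $f=f'+g$ at $\emptyset$, at $\up k$, and at every up-set containing $N-k$, which includes $\up i$ for $i\ne k$. Any other up-set $F$ satisfies $N\in F\subseteq\up k$. Submodularity applied to $\up k$ and $F\cup Q$ gives $f(F)-f'(F)\le\theta=g(F)$.

Doing this for $k=1,2,3,4$ in turn, we arrive at the function $H(Z_F|Z_T)$, where $T=\{I:|I|\ge3\}$. For a set $G$ of edges let $\varphi(G)=H(Z_G|Z_T)$, and let $G(F)$ be the set of edges in $F$. Then
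\[
H(Z_F|Z_T)\le\varphi(G(F))+\sum_{\{i\}\in F}H(Z_{\{i\}}|Z_{S_i},Z_T),
\]
with equality at each $\up i$. So we may reduce once more, to $\varphi(G(F))$.

List the edges in order of decreasing $\alpha$. Let $\rho_e$ be the entropy of $Z_e$ given $Z_T$ and the variables of the earlier edges, and put
\[
s(G)=\varphi(G)-\sum_{e\in G}\rho_e .
\]
The function $s$ is submodular. By the chain rule it is nonnegative and vanishes on initial segments of the list, in particular on each $G(F(t))$. Evaluating $\Psi$ at $s(G(F))$ we obtain
\[
\alpha^T(\bc-\br)\ \ge\ \sum_i\big[m_is(S_i)-u_is(P_i)-v_is(e_i)\big].
\]
The following lemma completes the converse.

\begin{lemma}
If (\ref{mutual}) and (\ref{key}) hold, then every nonnegative submodular function $s$ on sets of edges satisfies
\begin{equation}\label{edge}
\sum_i\big[u_is(P_i)+v_is(e_i)\big]\le\sum_im_is(S_i).
\end{equation}
\end{lemma}

\begin{proof}
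Write $s_i=s(S_i)$. We use four inequalities:
\begin{align}
s(ij)&\le s_i+s_j,\label{m1}\\
s(\{ki,kj\})&\le s(ki)+s(kj),\label{m2}\\
s(\{ki,kj\})+s(ij)&\le s_i+s_j+s_k,\label{m3}\\
s(ki)+s(kj)+s(kl)&\le s_i+s_j+s_l+2s_k.\label{m4}
\end{align}
Each is obtained by replacing pairs of sets by their union and intersection, and then dropping nonnegative terms. The first two need one step. For (\ref{m3}), combine $S_i$ with $S_j$, and then their union with $S_k$. For (\ref{m4}), combine one copy of $S_k$ with $S_i$ and the other with $S_j$. Combine the two unions, which intersect in $S_k\cup\{ij\}$. Finally combine this set with $S_l$, which it meets in the edge $kl$.

Applying (\ref{m2}) to every $P_i$ bounds the left side of (\ref{edge}) by $\sum_e\delta_es(e)$. If $h(i)=l$, using (\ref{m3}) for $P_i$ instead changes the bound, per unit of weight, by
\[
s_i+s_j+s_k-s(ij)-s(ik)-s(jk).
\]
So for any numbers $0\le\lambda_l\le U_l$, the left side of (\ref{edge}) is at most
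\[
\sum_k\Lambda_ks_k+\sum_eq_e^+s(e),\qquad\text{where}\quad\Lambda_k=\sum_{l\ne k}\lambda_l,\quad q_{ij}=\delta_{ij}-\lambda_k-\lambda_l .
\]
It suffices to choose the $\lambda_l$ so that
\begin{enumerate}
\item[(a)] at most four edges have $q_e>0$, and
\item[(b)] $\Lambda_k+q_{ki}^++q_{kj}^+\le m_k$ for all distinct $i,j,k$.
\end{enumerate}
Indeed, by (a) at most one vertex has three edges with $q_e>0$. If there is such a vertex, apply (\ref{m4}) there with weight equal to the smallest of these three values. Apply (\ref{m1}) to all the remaining weight. The coefficient of each $s_k$ is then $\Lambda_k$ plus the two largest values of $q_e^+$ at $k$, which is at most $m_k$ by (b).

Call the edges $\{i,h(i)\}$ with $u_i>0$ {\it heavy}.

{\it Case 1: any two heavy edges are equal or disjoint.} Take $\lambda_l=U_l$. Collecting the contribution of each vertex gives
\[
q_e=\sum_{i:\,e=e_i}v_i\ -\sum_{i:\,e=N\setminus\{i,h(i)\}}u_i ,
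\]
so (a) holds. The edges with $q_e<0$ are complements of heavy edges, so each vertex lies on at most one of them. The two largest values of $q_e$ at a vertex are thus nonnegative, and it is enough to check (b) without positive parts. By (\ref{key}),
\[
\Lambda_k+q_{ki}+q_{kj}=\delta_{ki}+\delta_{kj}-U_l\le m_k .
\]

{\it Case 2: two heavy edges share exactly one vertex.} Say they are $14$ and $24$. By (\ref{mutual}), $\delta_{14}=\delta_{24}=0$. The maximum $m_4$ is then attained twice, so $u_4=0$. Hence $u_1,u_2>0$ and $h(1)=h(2)=4$. If $u_3>0$ then $h(3)=4$, again by (\ref{mutual}), since $x_{13}<m_1$ and $x_{23}<m_2$. Thus $U_1=U_2=U_3=0$. For $\{i,j,k\}=\{1,2,3\}$, (\ref{key}) now reads
\begin{equation}\label{case2}
\delta_{ki}+\delta_{kj}\le m_k+U_4,\qquad \delta_{ki}+\delta_{k4}\le m_k,\qquad\delta_{4i}+\delta_{4j}\le m_4 .
\end{equation}
Take $\lambda_1=\lambda_2=\lambda_3=0$ and $\lambda_4=\lambda=\max_{k\le3}(\delta_{ki}+\delta_{kj}-m_k)^+$, which is at most $U_4$. Condition (a) holds because $q_{14}=q_{24}=0$. Condition (b) at vertex 4 is the last inequality in (\ref{case2}).

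By the middle inequality, $(\delta_{ki}+\delta_{kj}-m_k)^+\le\min(\delta_{ki},\delta_{kj})$. Each vertex $t\le3$ lies on $ki$ or on $kj$, so the middle inequality applied at $t$ gives $\lambda\le m_t-\delta_{t4}$. Therefore, for $k\le3$,
\[
\lambda+q_{ki}^++q_{k4}^+=\max(\lambda,\delta_{ki})+\delta_{k4}\le m_k .
\]
This also bounds $\lambda+q_{ki}^++q_{kj}^+$ unless both $q_{ki}$ and $q_{kj}$ are positive. In that case the sum equals $\delta_{ki}+\delta_{kj}-\lambda$, which is at most $m_k$ by the choice of $\lambda$. So (b) holds.
\end{proof}

\subsection{Distinctness}

Consider a vector $[I]-[J]$ from rows 1--3. Let $\psi(K)=|K|$, except that $\psi(I)=|I|+2/3$ and $\psi(J)=|I|+1/3$. Each of rows 4--12 uses more link bits than it delivers message bits. So for small $\eta>0$ the functional $\alpha=1+\eta\psi$ is positive on $[I]-[J]$ and negative on the other 87 vectors. Hence $[I]-[J]$ is extremal.

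Now let $\bg$ come from rows 4--12, and suppose it is a combination, with positive coefficients, of vectors $\bg'$ from the table. The functional $\sum_I|I|d_I$ is negative on rows 1--3 and zero on the others, so every $\bg'$ comes from rows 4--12. In those rows the link bits of each receiver $i$ can be matched with its message bits so that each link is a subset of its message. Adding these matchings gives a flow in $\up i$ from smaller sets to larger ones. Its only net sources are links of $\bg$, and its only net sinks are messages of $\bg$.

If $K$ is in the support of some $\bg'$, then this flow visits $K$ for every $i\in K$. So $K$ is a union of links of $\bg$ and is contained in a message of $\bg$. In each row of the table, such a set is itself in the support of $\bg$. On that support the equations $\bd(\up i)=0$, $i\in N$, determine $\bd$ up to a scalar. Hence every $\bg'$ equals $\bg$, and $\bg$ is extremal.

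\section{Proof of Theorem \ref{thm:five}}

By Theorem \ref{thm:cone} it suffices to take $L=5$; further receivers of rate zero do not affect the argument for linear operations either. For nonnegative parameters $a,g,p,y,h$ with
\begin{equation}\label{slice}
2a+g+p=3h,
\end{equation}
consider
\begin{align*}
\bR^*&=a[135]+a[245]+g[23]+p[1]+p[4]+y[1234],\\
\bR&=h[12]+h[34]+y[12345].
\end{align*}
Call the links $A,B,E,P,P',Y$ and the messages $U,V,W$, in the order written. The receivers are as follows.
\[
\begin{array}{c|c|c}
i&\text{observation }Z_i&\text{demand}\\ \hline
1&A,P,Y&U,W\\
2&B,E,Y&U,W\\
3&A,E,Y&V,W\\
4&B,P',Y&V,W\\
5&A,B&W
\end{array}
\]
Let ${\cal Q}$ be the cone of parameters satisfying (\ref{slice}) and $\bR-\bR^*\in\cD_5$, and put
\[
\tau=2a+g-y-2h .
\]
The direct part finds points of ${\cal Q}$ at which $y/\tau$ is arbitrarily large. The converse part shows that $\tau\ge0$ on ${\cal Q}$, and that $\tau=0$ forces $y=0$.

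These facts prove the first claim. If $\cD_5$ had finitely many extremal rays it would be polyhedral, being closed and free of lines. Then ${\cal Q}$ would be finitely generated. By the converse part, one constant $C$ would satisfy $y\le C\tau$ on all generators, and hence on ${\cal Q}$. This contradicts the direct part. This way of passing from a conditional inequality to non-polyhedrality follows \cite{Mat,KR}.

\subsection{Direct Part}

We use a distribution with four atoms, of the kind used in \cite{Mat}. Let $\mathsf u,\mathsf v$ be independent bits, each equal to 1 with probability $\epsilon\in(0,1/2)$, and let
\[
\mathsf a=\mathsf v(1-\mathsf u),\qquad\mathsf b=\mathsf u(1-\mathsf v),\qquad\mathsf e=\mathsf u\mathsf v .
\]
Thus $\mathsf u=\mathsf b+\mathsf e$ and $\mathsf v=\mathsf a+\mathsf e$. Choose
\[
a=H(\mathsf a),\quad g=H(\mathsf e|\mathsf b),\quad p=H(\mathsf u|\mathsf a),\quad y=I(\mathsf a;\mathsf b),\quad h=H(\mathsf u).
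\]
These values are unchanged when $\mathsf u,\mathsf a$ are exchanged with $\mathsf v,\mathsf b$. We have $a+p=H(\mathsf u,\mathsf a)=h+(1-\epsilon)h$ and $a+g=H(\mathsf u,\mathsf b)=h+\epsilon h$, so (\ref{slice}) holds. Since $H(\mathsf a,\mathsf b,\mathsf e)=2h$, we also have $\tau=I(\mathsf a;\mathsf e|\mathsf b)$.

For the moment let $U=\mathsf u^n$ and $V=\mathsf v^n$ be i.i.d.\ sequences, and fix $\eta>0$. Using independent random binnings, let
\begin{itemize}
\item $A$ be a bin index of $\mathsf a^n$ of rate $a+\eta$;
\item $E$ be a bin index of $\mathsf e^n$ of rate $g+\eta$;
\item $P$ and $P'$ be bin indices of $\mathsf u^n$ and $\mathsf v^n$, each of rate $p+\eta$;
\item $B=(B_1,B_2\oplus W)$, where $B_1$ and $B_2$ are bin indices of $\mathsf b^n$ of rates $a-y+\eta$ and $y$;
\item $Y=W$.
\end{itemize}
By the Slepian--Wolf theorem \cite{SW}, an i.i.d.\ sequence can be recovered with vanishing error from a random bin index whose rate exceeds its entropy given the decoder's side information.

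Receivers 1 to 4 read $W$ from $Y$. Receivers 1 and 3 recover $\mathsf a^n$ from $A$, and receivers 2 and 4 recover $\mathsf b^n$ from $(B_1,B_2)$. Receivers 1 and 4 then obtain their messages from their private links. Receivers 2 and 3 obtain theirs by recovering $\mathsf e^n$. Receiver 5 recovers $\mathsf a^n$, and then recovers $\mathsf b^n$ from $B_1$, since $a-y=H(\mathsf b|\mathsf a)$. It computes $B_2$ and so finds $W$.

Given their Hamming weights, $U$ and $V$ are independent and uniform. For large $n$, some choice of binnings and of weights $\epsilon n+o(n)$ has conditional error probability at most $1/2$. Both message sets then have size $2^{nh+o(n)}$. Lemma \ref{lem:err} and the limit $\eta\to0$ give $\bR^*\Rightarrow\bR$.

The indicators of two disjoint events of probabilities $x$ and $x'$ have mutual information
\[
\frac1{\ln2}\int_0^x\!\!\int_0^{x'}\frac{dt'\,dt}{1-t-t'},
\]
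which is of order $xx'$ when both are small. Apply this to $\mathsf a,\mathsf b$, and to $\mathsf a,\mathsf e$ given $\mathsf b=0$. As $\epsilon\to0$ we get $y=\Theta(\epsilon^2)$ and $\tau=\Theta(\epsilon^3)$. Hence $y/\tau\to\infty$.

\subsection{Converse Part}

Take a point of ${\cal Q}$ and operations of size $n(\bR^*,\bR)+o(n)$. Pass to a subsequence along which all joint entropies divided by $n$ converge. In this subsection $H$ and $I$ denote these limits, {\it always conditioned on $W$}. Links and messages of rate zero contribute nothing and may be ignored.

Every receiver decodes $W$, which has rate $y$. Subtracting $y$ from its total link rate gives
\[
H(Z_1),H(Z_4)\le a+p,\qquad H(Z_2),H(Z_3)\le a+g,\qquad H(A,B)\le2a-y .
\]
Each of $Z_1$ and $Z_2$ determines $U$. Together they contain $Z_3$, so they also determine $V$. By (\ref{slice}),
\begin{align*}
0\le I(Z_1;Z_2|U)&=H(Z_1)+H(Z_2)-H(Z_1,Z_2)-H(U)\\
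&\le(a+p)+(a+g)-2h-h=0 .
\end{align*}
Equality holds throughout. The same argument applies to $Z_3$ and $Z_4$, which together contain $Z_2$. Therefore
\begin{equation}\label{ci}
I(A;B|U)=I(A;B|V)=0,
\end{equation}
and also $H(Y|U)=H(Y|V)=0$ and $H(Z_2)=H(Z_3)=a+g$.

Since $I(U;V)=0$, it follows that $H(Y)=0$. Hence $H(A,E)=H(B,E)=a+g$, which forces $H(A)=H(B)=a$. Thus
\begin{equation}\label{low}
I(A;B)\ge y .
\end{equation}
Next, $(B,E)$ determines $U$, and $(A,B,E)$ determines $(U,V)$. So
\begin{align*}
0\le I(A;U|B)\le I(A;E|B)&=H(A,B)+H(E|B)-H(A,B,E)\\
&\le2a-y+g-2h=\tau .
\end{align*}
In particular $\tau\ge0$. Apply Lemma \ref{lem:matus} with $C=U$ and $D=V$ for each value of $W$, average, and pass to the limit. This gives
\[
my\le a+\binom m2\tau\qquad\text{for all }m\ge1 .
\]
If $\tau=0$, letting $m\to\infty$ gives $y=0$, as required.

Finally suppose the operations are linear. Linear functions of a uniform vector over a finite field satisfy Ingleton's inequality \cite{Ing}
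\[
I(A;B)\le I(A;B|U)+I(A;B|V)+I(U;V),
\]
and this remains true once $W$ is fixed. With (\ref{ci}) and (\ref{low}) it gives $y=0$. The points found in the direct part have $y>0$, which proves the second claim.

\section{Proof of Theorem \ref{thm:undec}}

Let $\overline{\Gamma_m^*}$ be the closure of the set of joint entropy vectors of $m$ random variables with finite range. It is a convex cone. Yashfe \cite[Theorem 1]{Yas} proved that no algorithm decides, given $m$ and an integer vector $v=(v(S))_{S\subseteq\{1,\dots,m\}}$, whether $v\in\overline{\Gamma_m^*}$. We reduce that problem to ours, in the spirit of \cite{CG1,CG2}. We may assume that $v$ is nondecreasing and $v(\emptyset)=0$. Put $w=v(\{1,\dots,m\})$ and $t=\sum_jv(j)$.

Take a receiver $0$, and two receivers $S^+$ and $S^-$ for each nonempty $S$. All receivers demand a message $W$ of rate $t$. The receivers $S^-$ also demand a message $M$ of rate $w$. The links are
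\begin{itemize}
\item $Y$, of rate $t$, to receiver $0$ and all the $S^-$;
\item $X_j$, of rate $v(j)$, to all $S^+$ and $S^-$ with $j\in S$;
\item a private link to $S^+$ of rate $v(S)+\sum_{j\notin S}v(j)$;
\item a private link to $S^-$ of rate $w-v(S)$.
\end{itemize}
This defines $\bR$ and $\bR^*$. We claim that $\bR^*\Rightarrow\bR$ if and only if $v\in\overline{\Gamma_m^*}$.

\subsection{Direct Part}

By closedness we may assume that $v$ is the entropy vector of a distribution with rational probabilities. Let $M=(V_1^n,\dots,V_m^n)$ range over the sequences of that joint type. Split $W$ into parts $W_j$ of rate $v(j)$. Send $Y=W$, and let $X_j$ be the modular sum of $W_j$ and the index of $V_j^n$ in its type class. Send $S^+$ the index of $(V_j^n)_{j\in S}$ in its type class, together with the $W_j$ for $j\notin S$. Send $S^-$ the index of $M$ among the completions of $(V_j^n)_{j\in S}$. Every receiver can decode, and the size is $n(\bR^*,\bR)+o(n)$.

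\subsection{Converse Part}

Write $X_S=(X_j)_{j\in S}$. Receiver $S^+$ has total link rate $t+v(S)$ and decodes $W$, so $H(X_S|W)\le nv(S)+o(n)$. Receiver $0$ forces $H(Y|W)=o(n)$. Since $S^-$ decodes $M$, it follows that $H(X_S|W)\ge nv(S)-o(n)$. The vector $(H(X_S|W))_S$ is an average of entropy vectors, so $v\in\overline{\Gamma_m^*}$.

\section{Appendix}

The first lemma is the four-player case of the characterization of Norde and Reijnierse \cite{NR}. We include a direct proof.

\begin{lemma}\label{lem:NR}
Let $L=4$. If $\alpha$ is nonpositive on the vectors of rows 4--12 of Table \ref{tab}, then $\alpha$ has a sharing scheme.
\end{lemma}

\begin{proof}
Consider the arrays $(x_{ij})$ with
\begin{equation}\label{box}
x_{ij}+x_{ji}=\alpha(ij),\qquad x_{ij}\ge\alpha(K)-\alpha(K-i)\quad\text{for all }K\supseteq ij .
\end{equation}
They form a compact set, which is nonempty by the inequalities corresponding to (\ref{xor}). The case $K=ij$ shows that $x_{ij}\le\alpha(i)$ for all $i,j$. Let $\xi_{ij}$ be $x_{ij}$ minus the mean of the three values at $i$, and choose the array that minimizes $\sum\xi_{ij}^2$.

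Call $(i,j)$ {\it blocked} if $\xi_{ij}<\xi_{ji}$. Moving a small amount from $x_{ji}$ to $x_{ij}$ would then lower the sum of squares, so $x_{ji}=\alpha(K)-\alpha(K-j)$ for some $K\supseteq ij$. By (\ref{box}), one of the following holds.
\begin{enumerate}
\item[(i)] $K=ij$, and $x_{ik}\le\alpha(i)=x_{ij}$ for all $k$.
\item[(ii)] $K=ijk$, and $x_{ik}\le\alpha(ik)+\alpha(ij)-\alpha(ijk)=x_{ij}$ and $x_{ji}\le x_{jk}$.
\item[(iii)] $K=N$, and $x_{ji}\le x_{jk}$ for all $k$.
\end{enumerate}
We claim that
\begin{equation}\label{mins}
\sum_{i\in S}\min_{j\in S-i}x_{ij}\ge\alpha(S)\qquad\text{whenever }|S|\ge3 .
\end{equation}
Let each $i\in S$ point to a $j$ that attains its minimum.

Take $S=123$. If the pointers can be chosen so that two vertices point to each other, then (\ref{mins}) follows from (\ref{box}). Otherwise, after relabeling,
\[
x_{12}<x_{13},\qquad x_{23}<x_{21},\qquad x_{31}<x_{32}.
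\]
The same inequalities hold for $\xi$. Adding them shows that one of $(1,2)$, $(2,3)$, $(3,1)$ is blocked, say $(1,2)$. For any of these three pairs the only possible alternative is (ii) with $k=4$. Hence
\[
x_{14}\le x_{12}<x_{13},\qquad x_{23}<x_{21}\le x_{24}.
\]
These inequalities give $\xi_{23}<0<\xi_{13}$. They also show that neither $(2,3)$ nor $(3,1)$ is blocked. But then $\xi_{23}\ge\xi_{32}>\xi_{31}\ge\xi_{13}$, a contradiction.

Take $S=N$. If the pointers can be chosen so that none points to some vertex $l$, then (\ref{mins}) follows from the case $S=N-l$ and from $x_{lj}\ge\alpha(N)-\alpha(N-l)$. Otherwise the pointers are unique and form a permutation. If it consists of two transpositions, (\ref{mins}) is row 11. If it is a 4-cycle, then as before some pair $(i,j)$ along the cycle is blocked. Alternatives (i) and (ii) contradict the uniqueness of the minimum at $i$, and (iii) contradicts it at $j$. This proves (\ref{mins}).

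Now set $\beta_i(i)=\alpha(i)$ and $\beta_i(ij)=x_{ij}$. Row 12 says that $\sum_i[\alpha(N)-\alpha(N-i)]\le\alpha(N)$. Together with (\ref{box}) and (\ref{mins}), this lets us choose
\[
\alpha(N)-\alpha(N-i)\le\beta_i(N)\le\min_jx_{ij}\qquad\text{with}\qquad\sum_i\beta_i(N)=\alpha(N).
\]
Then $\sum_{i\in S}\beta_i(N)\le\alpha(S)$ for each triple $S$. By (\ref{mins}) we can choose the $\beta_i(S)$ between $\beta_i(N)$ and $\min_{j\in S-i}x_{ij}$ with sum $\alpha(S)$. This is a sharing scheme.
\end{proof}

The second lemma is a variant of the inequalities of Mat\'u\v{s} \cite{Mat}. Its proof uses the copying method of Zhang and Yeung \cite{ZY}.

\begin{lemma}\label{lem:matus}
For random variables $A,B,C,D$ with finite range and every integer $m\ge1$,
\[
mI(A;B)\le H(B)+m\big[I(A;B|D)+I(C;D)\big]+\binom m2\big[I(A;B|C)+I(A;C|B)\big].
\]
\end{lemma}

\begin{proof}
Given $(B,C)$, draw $A_1,\dots,A_m$ from the conditional law of $A$, independently of each other and of $(A,D)$. Fix $0\le k<m$ and let $T=(A_1,\dots,A_k)$. Since $H(T|B,C)=kH(A|B,C)$, subadditivity gives
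\[
I(T;B|C)\le kI(A;B|C),\qquad I(T;C|B)\le kI(A;C|B).
\]
Using $I(T;A,D|B,C)=0$ in the last two lines, we have
\begin{align*}
I(A;B)&\le I(A;B|T)+I(A;T|D)+I(T;D),\\
I(A;T|D)&\le I(A;B|D)+I(T;A,D|B)\le I(A;B|D)+I(T;C|B),\\
I(T;D)&\le I(C;D)+I(T;D|C)\le I(C;D)+I(T;B|C).
\end{align*}
Also $I(A;B|T)=I(A_{k+1};B|A_1,\dots,A_k)$. Combine these relations and sum over $k=0,\dots,m-1$. By the chain rule the terms $I(A;B|T)$ add up to $I(A_1,\dots,A_m;B)\le H(B)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GT} L. Grokop and D. N. C. Tse, ``Fundamental constraints on multicast capacity regions,'' arXiv:0809.2835, 2008.
\bibitem{Tian} C. Tian, ``Latent capacity region: a case study on symmetric broadcast with common messages,'' arXiv:1103.4784, 2011.
\bibitem{SLC} A. Salimi, T. Liu and S. Cui, ``Generalized cut-set bounds for broadcast networks,'' arXiv:1301.5334, 2013.
\bibitem{BPD} S. Saeedi Bidokhti, V. Prabhakaran and S. Diggavi, ``Capacity results for multicasting nested message sets over combination networks,'' arXiv:1411.2417, 2014.
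\bibitem{RV} H. Romero and M. K. Varanasi, ``Rate splitting, superposition coding and binning for groupcasting over the broadcast channel: a general framework,'' arXiv:2011.04745, 2020.
\bibitem{SV} M. Salman and M. K. Varanasi, ``Diamond message set groupcasting: from an inner bound for the DM broadcast channel to the capacity region of the combination network,'' arXiv:2011.04760, 2020.
\bibitem{CG1} T. Chan and A. Grant, ``Mission impossible: computing the network coding capacity region,'' arXiv:0802.0030, 2008.
\bibitem{CG2} T. H. Chan and A. Grant, ``Network coding capacity regions via entropy functions,'' arXiv:1201.1062, 2012.
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, ``Network information flow,'' {\it IEEE Trans. Inform. Theory}, vol. 46, 2000.
\bibitem{Spr} Y. Sprumont, ``Population monotonic allocation schemes for cooperative games with transferable utility,'' {\it Games and Economic Behavior}, vol. 2, 1990.
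\bibitem{Mat} F. Mat\'u\v{s}, ``Infinitely many information inequalities,'' {\it Proc. IEEE Int. Symp. Inform. Theory}, 2007.
\bibitem{Fritz} T. Fritz, ``Resource convertibility and ordered commutative monoids,'' {\it Math. Structures Comput. Sci.}, vol. 27, 2017.
\bibitem{KR} T. Kaced and A. Romashchenko, ``Conditional information inequalities for entropic and almost entropic points,'' arXiv:1207.5742, 2012.
\bibitem{SW} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' {\it IEEE Trans. Inform. Theory}, vol. 19, 1973.
\bibitem{Ing} A. W. Ingleton, ``Representation of matroids,'' in {\it Combinatorial Mathematics and its Applications}, Academic Press, 1971.
\bibitem{Yas} G. Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302, 2025.
\bibitem{NR} H. Norde and H. Reijnierse, ``A dual description of the class of games with a population monotonic allocation scheme,'' {\it Games and Economic Behavior}, vol. 41, pp. 322--343, 2002.
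\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' {\it IEEE Trans. Inform. Theory}, vol. 44, pp. 1440--1452, 1998.
\end{thebibliography}

\end{document}
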